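\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin={3.5cm,2cm}]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\yy}{\mathfrak{y}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\len}{len}

\title{The Complexity of Cubature Paths on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
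A cubature formula of degree $m$ on Wiener space is a finite mixture of paths whose expected signature agrees, up to degree $m$, with that of time-augmented Brownian motion. Such formulae exist in every degree, but how complicated their paths must be has remained open. Using the free developments of characteristic velocities from [P.~K.~Friz and P.~P.~Hager, arXiv:2509.07893], we answer this question up to a factor exponential in the iterated logarithm $\log^*m$. In dimension $d$ there are formulae whose paths have at most $(d+1)^{C\log^*m}m^2$ linear pieces and length at most $(d+1)^{C\log^*m}m$. Conversely, every formula has mean length at least $cm$, and every piecewise linear formula has at least $cm^2$ pieces on average. The upper bound rests on a Bernstein-type inequality for inserting tensors into a free development. For linear equations, the resulting formulae converge superexponentially in the degree.
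\end{abstract}

\maketitle

\section{Introduction}

Quadrature replaces a probability measure by a finitely supported one with the same low-order moments. For the standard normal law, the Gauss--Hermite rule of degree $m$ does so with nodes of size $O(\sqrt m)$. On path space the role of moments is played by the expected signature. Following Lyons and Victoir \cite{LV04}, see also Kusuoka \cite{Kus01}, a \emph{cubature formula of degree $m$ on Wiener space} is a finitely supported probability measure $\mu$ on bounded variation paths $\omega:[0,1]\to\R^d$ such that
\begin{equation}\label{eq:cubature}
\E_\mu[\Sig(\omega)^w]=\E[\Sig(B)^w]\qquad\text{for all words $w$ of degree at most $m$}.
\end{equation}
Here $B$ is a Brownian motion, signatures include the time coordinate, and time letters count twice towards the degree.

Such a formula turns the weak approximation of a stochastic differential equation into the solution of ordinary differential equations along the paths $\omega$. The size of these paths matters in two ways. Each linear piece costs one autonomous ODE solve, and the lengths enter the constants of the error estimates.

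Lyons and Victoir proved existence in every degree by a Tchakaloff argument and gave formulae of degrees three and five. Explicit formulae of higher degree are known in low dimension \cite{GL11}, and of degree seven in every dimension \cite{FHLL24}. Hayakawa and Tanaka \cite{HT22} showed that piecewise linear paths on a sufficiently fine partition always suffice. Koepernik, Coxon and Foster \cite{KCF26} have computed formulae up to degree nineteen. These works leave open how fine the partition and how long the paths must be as $m$ grows. We know of no earlier polynomial upper bound, and of no lower bound on the length beyond the order $\sqrt m$ forced by the endpoint. The number of conditions in \eqref{eq:cubature} is exponential in $m$, so a polynomial bound is not evident.

Let $n_d(m)$ be the least $n$ for which some formula of degree $m$ consists of paths with at most $n$ linear pieces. Let $L_d(m)$ be the infimum, over all formulae of degree $m$, of the largest path length. Our main results, Theorems~\ref{thm:upper} and~\ref{thm:lower}, give absolute constants $c,C>0$ such that
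\begin{equation}\label{eq:main}
c\,m^2\le n_d(m)\le(d+1)^{C\log^*m}\,m^2,\qquad
c\,m\le L_d(m)\le(d+1)^{C\log^*m}\,m
\end{equation}
for all $d\ge1$ and $m\ge4$. Here $\log^*m$ is the number of times the natural logarithm must be applied to $m$ to reach a value at most one. In fixed dimension, therefore, $n_d(m)=m^{2+o(1)}$ and $L_d(m)=m^{1+o(1)}$. In particular, the Gauss--Hermite scale $\sqrt m$ cannot be attained, even for $d=1$.

The upper bound starts from the viewpoint of Friz and Hager \cite{FH25}, which builds on \cite{FHT22}. The expected signature of an inhomogeneous L\'evy process is the \emph{free development} of its characteristic velocity. Free developments of arbitrary, non-Lie velocities can be multiplied, dilated and perturbed like signatures, and errors are best measured locally in time, before developing. In \cite{FH25} this leads to a Goursat system for inner products, which we do not need. We use the free developments of Brownian motions with piecewise constant \emph{imaginary} drift as test objects. They depend polynomially on the square roots of the step durations, and this yields a Bernstein-type inequality for the insertion of a tensor at any time (Proposition~\ref{prop:insertion}). The inequality shows that a concatenation of about $(m/k)^2$ formulae of degree $k\approx\log m$ is so close to Wiener measure that an exact formula of degree $m$ exists on paths of the same complexity. Iterating $m\mapsto\log m$ gives \eqref{eq:main}.

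Concatenation of rescaled formulae is already used in \cite{LV04}. The passage from a Bernstein-type inequality to positive quadrature weights by duality is classical in finite dimensions; see \cite{Wil70,MNW01}.

Although our paths are long, their signatures obey a bound of Brownian type. As a consequence, the error for linear equations and the signature maximum mean discrepancy from Wiener measure are at most $(\mathrm{const}/\sqrt m)^{m+1}$; see Corollary~\ref{cor:error}. We do not know whether the factor involving $\log^*m$ in \eqref{eq:main} can be removed. Our weights come from a separation argument and are not given in closed form.

\medskip
\noindent\textbf{Section outline.}
Section~\ref{sec:prelim} fixes notation and recalls the two known results we use. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Two elementary lemmas are proved in the appendix.

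\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge1$ and $D:=d+1$. We write $\ii$ for the imaginary unit and $|\cdot|$ for the Euclidean norm.

\subsection{Weighted tensor series}

Let $\TT$ be the algebra of complex tensor series $x=\sum_wx^we_w$, indexed by words over $\{0,1,\dots,d\}$. We omit the symbol $\otimes$. The \emph{degree} $\deg w$ counts the letter $0$ twice and every other letter once, and $\pi_j$ is the projection onto degree $j$. For $\sigma\in\R$, the dilation $\delta_\sigma:=\sum_j\sigma^j\pi_j$ is an algebra homomorphism. For $\lambda>0$ set
\[
\|x\|_\lambda:=\sum_w\lambda^{\deg w}|x^w|.
\]
These norms are submultiplicative and increase with $\lambda$. Moreover,
\begin{equation}\label{eq:tail}
\|x\|_{\theta\lambda}\le\theta^{k+1}\|x\|_\lambda
\qquad\text{if $0<\theta\le1$ and $\pi_0x=\dots=\pi_kx=0$}.
\end{equation}
For $\xi\in\R^d$ we write $\xi\cdot e:=\sum_{a=1}^d\xi_ae_a$.

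\subsection{Signatures and walks}

A \emph{path} is a continuous map $\omega:[0,1]\to\R^d$ of bounded variation with $\omega(0)=0$, and $\len(\omega)$ is its length. We denote by $\Sig(\omega)_{s,t}$ the signature of $u\mapsto(u,\omega(u))$ over $[s,t]$, with time as the coordinate $0$, and put $\Sig(\omega):=\Sig(\omega)_{0,1}$. For Brownian motion the iterated integrals are taken in the Stratonovich sense. In both cases the shuffle identity holds: $\Sig^v\Sig^w$ is the sum of $\Sig^u$ over all interleavings $u$ of $v$ and $w$.

Given paths $\omega_1,\dots,\omega_M$ and scales $s_i\ge0$ with $\sum s_i^2=1$, run the path $t\mapsto s_i\omega_i(t/s_i^2)$ for time $s_i^2$, for $i=1,\dots,M$ in turn. This \emph{concatenation} has signature $\delta_{s_1}\Sig(\omega_1)\cdots\delta_{s_M}\Sig(\omega_M)$.

\begin{definition}
A \emph{walk with $n$ steps} is a concatenation of $n$ straight lines $t\mapsto t\epsilon_i$ with $\epsilon_i\in\{-1,1\}^d$.
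\end{definition}

A walk with $n$ steps has at most $n$ linear pieces and length $\sqrt d\sum s_i\le\sqrt{dn}$. A concatenation of walks is again a walk.

\begin{lemma}\label{lem:second}
For a random piecewise linear path $\omega$ with finitely many values and $\lambda>0$,
\[
\E\|\Sig(\omega)\|_\lambda^2\le2\,\|\E\Sig(\omega)\|_{\sqrt{8D}\,\lambda}.
\]
\end{lemma}

This is a standard use of the shuffle identity, as in \cite{CL16}. The proof is in Appendix~\ref{app}.

\subsection{Free developments}

The free development of a velocity $v:[0,1]\to\TT$ is the solution of $\dot S=Sv$ with $S_0=1$; see \cite[Section~2.4]{FH25}. For piecewise constant $v$ it is a product of exponentials. The characteristic velocity of time-augmented Brownian motion is
\[
\yy:=e_0+\frac12\sum_{a=1}^de_a^2 .
\]

\begin{proposition}[\cite{Faw02,LV04}]\label{prop:fawcett}
We have $\E[\Sig(B)]=e^{\yy}$.
\end{proposition}

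Adding an imaginary drift and a scalar normalisation, we define
\[
W(\xi):=\exp\Big(e_0+\frac12\sum_{a=1}^d(e_a+\ii\xi_a)^2\Big)
=e^{-|\xi|^2/2}\exp(\yy+\ii\,\xi\cdot e),\qquad\xi\in\R^d.
\]
Directly from the definition, for $\sigma\in\R$ and integers $n\ge1$,
\begin{gather}
\delta_{-\sigma}W(\xi)=\delta_\sigma W(-\xi),\qquad
\big(\delta_\sigma W(\xi)\big)^n=\delta_{\sigma\sqrt n}W(\sqrt n\,\xi),\label{eq:merge}\\
\pi_1W(\xi)=\ii e^{-|\xi|^2/2}\,\xi\cdot e,\qquad \pi_2W(0)=\yy.\label{eq:letters}
\end{gather}
Since $|\sigma\xi_a|\lambda-\xi_a^2/2\le\sigma^2\lambda^2/2$, submultiplicativity gives
\begin{equation}\label{eq:Wnorm}
\|\delta_\sigma W(\xi)\|_\lambda\le e^{D\sigma^2\lambda^2}.
\end{equation}

For $\eta\in\R^d$, let $\tau_\eta$ be the substitution $e_0\mapsto e_0$, $e_a\mapsto e_a+\ii\eta_a$. It is an algebra homomorphism on the series for which all the norms $\|\cdot\|_\lambda$ are finite, and
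\begin{equation}\label{eq:twistnorm}
\|\delta_s\tau_\eta x\|_\Lambda\le\|x\|_{s\Lambda+|\eta|},\qquad s,\Lambda>0.
\end{equation}
For piecewise linear $\omega$ we have
\begin{equation}\label{eq:twist}
\tau_\eta\Sig(\omega)=e^{\ii\eta\cdot\omega(1)}\Sig(\omega),\qquad\tau_\eta e^{\yy}=W(\eta).
\end{equation}
The first identity is checked on each linear piece.

\subsection{Homogeneous polynomials}

\begin{proposition}[Banach \cite{Ban38}]\label{prop:banach}
Let $\varphi$ be a real homogeneous polynomial of degree $m$ on a Euclidean space, with $|\varphi|\le A$ on the unit ball. Then the associated symmetric $m$-linear form satisfies $|\check\varphi(x_1,\dots,x_m)|\le A|x_1|\cdots|x_m|$.
\end{proposition}

The same holds for complex-valued $\varphi$, as one sees by considering $\operatorname{Re}(e^{\ii t}\varphi)$ for all real $t$. If such a $\varphi$ is defined on $\R\times\R^p$, the multinomial expansion gives
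\begin{equation}\label{eq:complex}
|\varphi(1,z)|\le A\,(1+|\operatorname{Re}z|+|\operatorname{Im}z|)^m\le A\,e^{\sqrt2\,m|z|},\qquad z\in\mathbb C^p.
\end{equation}

\section{Cubature formulae with few linear pieces}\label{sec:upper}

This section proves the upper bounds in \eqref{eq:main}. By duality, we have to show that a signature polynomial which is nonnegative on short walks has nonnegative Wiener expectation. We first introduce a norm on signature polynomials and prove the insertion estimate. We then approximate the developments that define this norm by random walks, and finally combine the two in an induction on the degree.

We use the abbreviations
\[
\lambda_m:=\frac{\sqrt m}{D},\qquad G:=14D^{3/2},\qquad H:=e^{10}G.
\]

\begin{definition}
A walk $\omega$ is \emph{$m$-tame} if $\|\Sig(\omega)\|_{\lambda_m}\le H^m$. A \emph{tame formula of degree $m$} is a cubature formula of degree $m$ supported on $m$-tame walks.
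\end{definition}

\begin{example}\label{ex:base}
The uniform law on the $2^d$ walks with one step is a tame formula of degree two. Indeed, the mean of $\exp(e_0+\epsilon\cdot e)$ equals $1+\yy$ up to degree two, and $\|\exp(e_0+\epsilon\cdot e)\|_{\lambda_2}\le\exp(\lambda_2^2+d\lambda_2)\le H^2$.
\end{example}

\subsection{Test developments and an insertion estimate}

A \emph{test development} with $J\ge0$ steps is a product
\begin{equation}\label{eq:test}
U=\delta_{\sigma_1}W(\xi_1)\cdots\delta_{\sigma_J}W(\xi_J),\qquad|\xi_j|\le1,\quad\sigma_j\in\R,\quad\sum_j\sigma_j^2\le1.
\end{equation}
We call $\sum_j\sigma_j^2$ its \emph{duration}. For positive $\sigma_j$, it is the free development of the velocity equal to $e_0+\frac12\sum_a(e_a+\ii\xi_{j,a}/\sigma_j)^2$ on the $j$th of consecutive intervals of lengths $\sigma_j^2$.

Fix an even $m\ge4$ and a linear functional $P$ on $\TT$ with $P=P\circ\pi_m$. Define
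\[
S:=\sup\,2^{-J}|P(U)|,
\]
where the supremum runs over all products \eqref{eq:test}. It is finite by \eqref{eq:Wnorm}.

\begin{proposition}\label{prop:insertion}
Let $U_0,\dots,U_\ell$ be test developments with $J$ steps in total and total duration at most one. Let $k\ge1$ and $\Lambda:=8\sqrt D\,m/\sqrt k$. Then for all $x_1,\dots,x_\ell\in\TT$ of finite norm,
\[
|P(U_0x_1U_1\cdots x_\ell U_\ell)|\le e^{k/2}\,2^JS\prod_{i=1}^\ell\|x_i\|_\Lambda .
\]
\end{proposition}

\begin{proof}
Call a product of factors from $\{e_1,\dots,e_d,\yy\}$ a \emph{monomial}. Since $e_0=\yy-\frac12\sum e_a^2$, each $e_w$ is a combination of monomials of degree $\deg w$ whose coefficients have absolute sum at most $D^{(\deg w)/2}$. By multilinearity it therefore suffices to prove
\begin{equation}\label{eq:monomial}
|P(U_0x_1U_1\cdots x_\ell U_\ell)|\le e^{k/2}\,2^JS\,(8m/\sqrt k)^j
\end{equation}
when the $x_i$ are monomials of total degree $j$. For $j=0$ this follows from the definition of $S$, so let $j\ge1$.

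Let $p\le j$ be the total number of factors in $x_1,\dots,x_\ell$, and let $\alpha_1,\dots,\alpha_p\in\{1,2\}$ be their degrees. In the product $U_0x_1\cdots x_\ell U_\ell$, make the following replacements, with real variables $z_0,\dots,z_p$:
\begin{itemize}
\item replace each $U_i$ by $\delta_{z_0}U_i$;
\item if the $q$th factor is $e_a$, replace it by $\delta_{z_q}W(\xi)$, with $\xi$ the $a$th unit vector;
\item if the $q$th factor is $\yy$, replace it by $\delta_{z_q}W(0)$.
\end{itemize}
Applying $P$ gives a homogeneous polynomial $\varphi(z_0,\dots,z_p)$ of degree $m$. When $\sum z_q^2\le1$, the new product is a test development with $J+p$ steps. Hence $|\varphi|\le2^{J+p}S$ on the unit ball.

By \eqref{eq:letters}, the left-hand side of \eqref{eq:monomial} is at most $e^{p/2}$ times the modulus of the coefficient of $z_1^{\alpha_1}\cdots z_p^{\alpha_p}$ in $\varphi(1,z_1,\dots,z_p)$. We apply Cauchy's estimate on the polydisc $|z_q|=\varrho:=\sqrt k/(\sqrt2\,m)$. By \eqref{eq:complex}, the coefficient has modulus at most
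\[
2^{J+p}S\,\varrho^{-j}e^{\sqrt{pk}}\le2^{J+j}S\,\varrho^{-j}e^{(j+k)/2}.
\]
Since $2\sqrt2\,e<8$, this proves \eqref{eq:monomial}.
\end{proof}

A first consequence is an a priori bound, which limits the number of steps that matter in the definition of $S$.

\begin{corollary}\label{cor:apriori}
For all $x\in\TT$,
\begin{equation}\label{eq:apriori}
|P(x)|\le G^mS\,\|x\|_{\lambda_m}.
\end{equation}
In particular, $2^{-J}|P(U)|\le S/2$ for every test development with $J>5Dm$ steps.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:insertion} with $k=m$, $\ell=1$, $U_0=U_1=1$ and $x_1=\pi_mx$. This gives \eqref{eq:apriori}, because $8\sqrt e<14$. By \eqref{eq:Wnorm}, $\|U\|_{\lambda_m}\le e^{m/D}\le2^m$. Thus $|P(U)|\le(2G)^mS\le2^{4Dm}S$.
\end{proof}

\subsection{Approximation of test developments by random walks}

Let $k=k(m)$ be the least even integer with $k\ge\log m$. For even $m\ge4$ we have
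\[
2\le k<m,\qquad m\le e^k,\qquad k^2\le3m.
\]
Set $\Gamma:=C_*D^8$, where $C_*$ is a large absolute constant fixed in the next proof, and
\[
N:=\lceil\Gamma^2m^2/k^2\rceil .
\]

\begin{proposition}\label{prop:discrete}
Suppose that $\mu$ is a tame formula of degree $k$ whose walks have at most $n$ steps. Let $U$ be a test development of duration one, with all $\sigma_j>0$ and with $J\le5Dm$ steps. Then there are a random walk $\omega$ with finitely many values and at most $3Nn$ steps, and a random variable $\chi$ with $|\chi|=1$, such that
\begin{align}
\big|\E[\chi\,P(\Sig(\omega))]-P(U)\big|&\le2^JS/16,\label{eq:disc1}\\
\big|\E[P(\Sig(\omega))]-P(e^{\yy})\big|&\le2^JS/16,\label{eq:disc2}\\
\E\|\Sig(\omega)\|_{\lambda_m}^2&\le4e^{8m}.\label{eq:disc3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Construction.} Using \eqref{eq:merge}, split the $j$th step of $U$ into $N_j:=\lceil N\sigma_j^2+N/J\rceil$ equal factors. This gives
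\[
U=\prod_{i=1}^M\delta_{s_i}W(\eta_i),\qquad\sum_is_i^2=1,\qquad0<s_i\le N^{-1/2},\qquad|\eta_i|\le\sqrt{J/N}.
\]
For $C_*\ge4$ we have $N\ge\Gamma^2m/3\ge5Dm\ge J$. Therefore
\begin{equation}\label{eq:M}
M\le2N+J\le3N\le6\Gamma^2m^2/k^2\le2\Gamma^2e^{2k}.
\end{equation}
Let $\omega_1,\dots,\omega_M$ be independent with law $\mu$, let $\omega$ be their concatenation with scales $s_i$, and put $\chi:=\exp(\ii\sum_i\eta_i\cdot\omega_i(1))$. Write $R:=\E_\mu[\Sig]-e^{\yy}$. By independence and \eqref{eq:twist},
\begin{equation}\label{eq:product}
\E[\chi\Sig(\omega)]=\prod_{i=1}^M\big(\delta_{s_i}W(\eta_i)+R_i\big),\qquad R_i:=\delta_{s_i}\tau_{\eta_i}R.
\end{equation}

\emph{Local error.} The series $R$ vanishes up to degree $k$. By tameness and \eqref{eq:Wnorm}, $\|R\|_{\lambda_k}\le2H^k$. With $\Lambda$ as in Proposition~\ref{prop:insertion}, and using $\sqrt m\le m/\sqrt k$,
\[
s_i\Lambda+|\eta_i|\le\frac{k}{\Gamma m}\Big(\frac{8\sqrt D\,m}{\sqrt k}+\sqrt{5Dm}\Big)\le\theta\lambda_k,\qquad\theta:=\frac{11D^{3/2}}{\Gamma}.
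\]
For $C_*$ large we have $e^3H\theta\le1$. Then \eqref{eq:twistnorm} and \eqref{eq:tail} yield
\[
\|R_i\|_\Lambda\le\varepsilon:=2H^k\theta^{k+1}.
\]
By \eqref{eq:M} and $k\ge2$,
\[
e^kM\varepsilon\le4(\Gamma\theta)^2\,e^3H\,(e^3H\theta)^{k-1}\le484\,e^6D^3H^2\theta .
\]
The right-hand side is an absolute multiple of $D^{15/2}/\Gamma$. We can thus fix $C_*$, independently of $d$ and $m$, so that
\begin{equation}\label{eq:small}
e^kM\varepsilon\le1/64.
\end{equation}

\emph{Global error.} Expand the product \eqref{eq:product}. The term without any $R_i$ is $U$. Consider a term with exactly $\ell\ge1$ factors $R_i$. By \eqref{eq:merge}, adjacent remaining factors that come from the same step of $U$ merge into a single admissible step. The term therefore has the form treated in Proposition~\ref{prop:insertion}, with at most $J+\ell$ steps in total. Consequently,
\[
\big|\E[\chi P(\Sig(\omega))]-P(U)\big|\le e^{k/2}2^JS\big((1+2\varepsilon)^M-1\big)\le4e^{k/2}M\varepsilon\,2^JS,
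\]
and \eqref{eq:small} gives \eqref{eq:disc1}.

The law of $\omega$ does not depend on the $\xi_j$. Setting them all to zero turns $U$ into $e^{\yy}$ and $\chi$ into $1$, which gives \eqref{eq:disc2}.

Finally, let $\lambda:=\sqrt{8D}\,\lambda_m=\sqrt{8m/D}$, so that $\lambda\le\Lambda$. By \eqref{eq:product} with all $\eta_i=0$, together with \eqref{eq:Wnorm} and \eqref{eq:small},
\[
\|\E\Sig(\omega)\|_\lambda\le\prod_{i=1}^M\big(e^{Ds_i^2\lambda^2}+\varepsilon\big)\le e^{8m}(1+\varepsilon)^M\le2e^{8m}.
\]
Lemma~\ref{lem:second} now gives \eqref{eq:disc3}.
\end{proof}

\subsection{Raising the degree}

\begin{proposition}\label{prop:step}
Let $m\ge4$ be even and $k=k(m)$. Suppose that there is a tame formula of degree $k$ whose walks have at most $n$ steps. Then there is a tame formula of degree $m$ with at most $2D^m$ walks, each having at most $6\Gamma^2(m/k)^2n$ steps. This formula is also exact in degree $m+1$.
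\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of $m$-tame walks with at most $3Nn$ steps. The scales $s_i$ may vanish and tameness is a closed condition, so the set $\{\pi_m\Sig(\omega):\omega\in\mathcal K\}$ is compact. We claim that its convex hull contains $\pi_me^{\yy}$.

Suppose that it does not. The coordinate of the word consisting of $m/2$ zeros equals $1/(m/2)!$, both for every signature and for $e^{\yy}$. We can therefore absorb the constant of a separating affine functional into this coordinate. This gives a linear functional $P=P\circ\pi_m$ with real coefficients such that
\[
P(\Sig(\omega))\ge0\quad\text{for all }\omega\in\mathcal K,\qquad P(e^{\yy})<0.
\]
Since $e^{\yy}=W(0)$ is a test development, $S>0$.

Let $U$, $\omega$ and $\chi$ be as in Proposition~\ref{prop:discrete}, and write $X:=P(\Sig(\omega))$. Then $X\ge0$ except on the event $\mathcal B:=\{\|\Sig(\omega)\|_{\lambda_m}>H^m\}$. By \eqref{eq:apriori} and \eqref{eq:disc3},
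\[
\E[|X|\mathbf 1_{\mathcal B}]\le G^mS\,H^{-m}\,\E\|\Sig(\omega)\|_{\lambda_m}^2\le4e^{-2m}S\le S/16.
\]
Hence $\E|X|\le\E X+S/8$. Combining this with \eqref{eq:disc1} and \eqref{eq:disc2}, we obtain
\[
|P(U)|\le\E|X|+\frac{2^JS}{16}\le P(e^{\yy})+\frac S8+\frac{2^JS}8\le\frac{2^JS}4 .
\]
The bound $|P(U)|\le2^JS/4$ extends to all test developments with $J\le5Dm$ steps. Indeed, negative and vanishing $\sigma_j$ are covered by \eqref{eq:merge} and continuity, and smaller durations by the homogeneity of $P$. Together with Corollary~\ref{cor:apriori} this gives $S\le S/2$, a contradiction. The claim follows.

There are at most $D^m$ words of degree $m$, and all the points considered lie in an affine hyperplane. By Carath\'eodory's theorem, some probability measure on at most $D^m$ elements of $\mathcal K$ has the mean $\pi_me^{\yy}$. Symmetrise it under $\omega\mapsto-\omega$ and call the result $\mu$. Since $\Sig(-\omega)=\delta_{-1}\Sig(\omega)$, this preserves both $\mathcal K$ and the mean in degree $m$.

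In odd degrees, both sides of \eqref{eq:cubature} now vanish. If $\deg w=j<m$ is even, then the time increment $\Sig^0$ equals one, so $\Sig^w=\Sig^w(\Sig^0)^{(m-j)/2}$. By the shuffle identity this is a fixed linear combination of coordinates of degree $m$, both for paths and for Brownian motion. Thus \eqref{eq:cubature} holds up to degree $m+1$. Finally, $3N\le6\Gamma^2(m/k)^2$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every $d\ge1$ and every even $m\ge2$, there is a cubature formula of degree $m+1$ supported on at most $2D^m$ walks, all of which are $m$-tame and have at most
\[
D^{C\log^*m}\,m^2
\]
steps. In particular, the upper bounds in \eqref{eq:main} hold.
\end{theorem}

\begin{proof}
Let $\nu(m)$ be the least number of steps for which such a formula exists. Example~\ref{ex:base} is symmetric, so $\nu(2)=1$. By Proposition~\ref{prop:step},
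\[
\frac{\nu(m)}{m^2}\le6\Gamma^2\,\frac{\nu(k(m))}{k(m)^2},\qquad m\ge4 .
\]
It remains to count the iterations. Put $m_0=y_0=m$, $m_{j+1}=k(m_j)$ and $y_{j+1}=\log y_j$. If $y_j>1$ and $m_j\le y_j+4$, then
\[
m_{j+1}\le\log(y_j+4)+2\le y_{j+1}+4.
\]
So $m_j\le5$ for $j=\log^*m$, and then $m_{j+1}=2$. Hence $\nu(m)\le(6C_*^2D^{16})^{\log^*m+1}m^2$, which has the stated form because $D\ge2$ and $\log^*m\ge1$. The bound on the length follows from $\len(\omega)\le\sqrt{d\,\nu(m)}$.
\end{proof}

\subsection{Convergence in the degree}

For a path of length $L$, the usual bound on an iterated integral of order $m$ is $L^m/m!$. By Theorem~\ref{thm:lower} below, $L\ge cm$ for some path of every formula, so this bound decays at best geometrically. Tameness gives more.

\begin{corollary}\label{cor:error}
The formula $\mu$ of Theorem~\ref{thm:upper} satisfies
\[
\big\|\E_\mu[\Sig(\omega)]-\E[\Sig(B)]\big\|_\lambda\le2\Big(\frac{HD\lambda}{\sqrt m}\Big)^{m+1},\qquad0<\lambda\le\frac{\sqrt m}D.
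\]
\end{corollary}

\begin{proof}
The difference vanishes up to degree $m$, and its $\|\cdot\|_{\lambda_m}$-norm is at most $2H^m$. Apply \eqref{eq:tail}.
\end{proof}

\begin{example}
Consider the linear equation $\dd X=A_0X\,\dd t+\sum_aA_aX\circ\dd B^a$, with $|X_0|\le1$ and operator norms $\|A_0\|\le\lambda^2$ and $\|A_a\|\le\lambda$. Expanding the solution in the signature shows that Corollary~\ref{cor:error} bounds the cubature error for $\E[X_1]$. For $\lambda=1$ it also bounds the $\ell^2$-distance between the two expected signatures. This distance is the signature maximum mean discrepancy, in the sense of \cite{FH25}, between the time-augmented laws.
\end{example}

\section{Lower bounds}\label{sec:lower}

We now show that the exponents in Theorem~\ref{thm:upper} are optimal. A polynomial of degree $r$ on $[0,1]$ can concentrate within distance $r^{-2}$ of an endpoint. Sliding such a kernel along the path produces signature polynomials of degree $O(r)$ that observe the path on the time scale $r^{-2}$, and a cubature formula has to reproduce their Brownian means.

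\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every cubature formula $\mu$ of degree $m\ge4$, in any dimension, satisfies
\[
\E_\mu[\len(\omega)]\ge c\,m .
\]
If its paths are piecewise linear and $n(\omega)$ denotes the number of pieces, then also
\[
\E_\mu[n(\omega)]\ge c\,m^2 .
\]
\end{theorem}

Projection onto the first coordinate preserves \eqref{eq:cubature} and increases neither quantity, so we assume $d=1$. For a function $F$ of $(t,\omega)$ we write $[F]:=\E_\mu\int_0^1F_t\,\dd t$.

\subsection{Sliding kernels}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
For every integer $r\ge1$ there is a polynomial $\kappa$ of degree less than $r$ with
\[
\kappa(0)=1,\qquad\int_0^1\kappa^2=r^{-2},\qquad\int_0^1(\kappa')^2\le2r^2.
\]
\end{lemma}

\begin{lemma}\label{lem:YZ}
Let $2\le r\le m/8$, and with $\kappa$ as above set
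\[
Y_t:=r\int_t^1\kappa(u-t)\,\dd\omega(u),\qquad Z_t:=\frac1r\int_t^1\kappa'(u-t)\,\dd\omega(u).
\]
Then $Y$ and $Z$ are continuous and of bounded variation,
\begin{equation}\label{eq:ode}
\dd\omega=-r^{-1}\,\dd Y-rZ\,\dd t,
\end{equation}
and
\begin{equation}\label{eq:moments}
[Y^2]\le1,\qquad[Y^4]\le3,\qquad[Z^2]\le2,\qquad[YZ]\le-\tfrac38.
\end{equation}
\end{lemma}

\begin{proof}
The regularity and \eqref{eq:ode} follow by expanding $\kappa(u-t)$ in powers of $t$ and using the product rule.

Since $\int_t^1(u-t)^j\,\dd\omega(u)=j!\,\Sig(\omega)_{t,1}^{0^j1}$, both $Y_t$ and $Z_t$ are fixed linear combinations of coordinates of $\Sig(\omega)_{t,1}$ of degree at most $2r-1$. By the shuffle identity, a product of at most four of them is such a combination of degree at most $8r-4$. Moreover,
\[
\int_0^1\Sig(\omega)^w_{t,1}\,\dd t=\Sig(\omega)^{0w}.
\]
The four quantities in \eqref{eq:moments} are thus expectations of signature polynomials of degree at most $8r-2\le m$. By \eqref{eq:cubature} they take their Brownian values.

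For Brownian motion, $Y_t$ and $Z_t$ are centred Gaussian with variances at most $1$ and $2$. This gives the first three bounds. For the last one,
\[
[YZ]=\int_0^1\!\int_0^{1-t}\kappa(s)\kappa'(s)\,\dd s\,\dd t=\frac12\int_0^1\big(\kappa(1-t)^2-1\big)\,\dd t=\frac{r^{-2}-1}2\le-\frac38 .\qedhere
\]
\end{proof}

\subsection{Length and number of pieces}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $m\ge4$, H\"older's inequality together with $\E_\mu[\omega(1)^2]=1$ and $\E_\mu[\omega(1)^4]=3$ gives $\E_\mu\len(\omega)\ge\E_\mu|\omega(1)|\ge3^{-1/2}$. Also $n(\omega)\ge1$. It therefore suffices to treat large $m$. Put $r:=\lfloor m/8\rfloor$ and assume $r\ge4000$.

Let $\phi(y):=\operatorname{sgn}(y)\min(|y|,40-|y|)_+$, and let $\Phi$ be its primitive with $\Phi(0)=0$. Then
\[
|\phi|\le20,\qquad0\le\Phi\le400,\qquad|y-\phi(y)|\le y^2/20.
\]
By \eqref{eq:moments} and the Cauchy--Schwarz inequality, $|[(Y-\phi(Y))Z]|\le\sqrt6/20<1/8$. Hence
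\begin{equation}\label{eq:quarter}
|[\phi(Y)Z]|\ge\tfrac14 .
\end{equation}
On the other hand, multiply \eqref{eq:ode} by $\phi(Y)$ and integrate over an interval $I$. Since $\phi(Y)\,\dd Y=\dd\Phi(Y)$, we get
\begin{equation}\label{eq:interval}
\Big|\int_I\phi(Y)Z\,\dd t\Big|\le\frac{20}r\len(\omega|_I)+\frac{400}{r^2}.
\end{equation}
Taking $I=[0,1]$ and comparing with \eqref{eq:quarter} yields $\E_\mu\len(\omega)\ge r/160$. This is the first assertion.

Now let the paths be piecewise linear, and put $\bar n:=\E_\mu[n(\omega)]$ and $q:=\lfloor r/2000\rfloor\ge2$. Call a piece $I$ \emph{long} if $|I|\ge q^{-2}$, and \emph{short} otherwise.

The short pieces have total duration at most $n(\omega)/q^2$. By the Cauchy--Schwarz inequality, their contribution to $[\phi(Y)Z]$ has modulus at most $20\sqrt{2\bar n}/q$.

To treat the long pieces, let $\widetilde Y$ and $\widetilde Z$ be the processes of Lemma~\ref{lem:YZ} with $q$ in place of $r$. On a long piece $I$, let $\psi$ be the symmetric tent function of height one that vanishes at the endpoints. As $\omega$ is linear on $I$, equation \eqref{eq:ode} and integration by parts give
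\[
\frac12\len(\omega|_I)=\Big|\int_I\psi\,\dd\omega\Big|
=\Big|\frac1q\int_I\psi'\,\widetilde Y\,\dd t-q\int_I\psi\widetilde Z\,\dd t\Big|
\le q\int_I\big(2|\widetilde Y|+|\widetilde Z|\big)\,\dd t .
\]
Here we used $|\psi'|=2/|I|\le2q^2$. By \eqref{eq:moments}, the expected total length of the long pieces is at most $(4+2\sqrt2)q\le7q$. Each path has at most $q^2$ long pieces. Summing \eqref{eq:interval} over them and using \eqref{eq:quarter}, we find
\[
\frac14\le\frac{20\sqrt{2\bar n}}q+\frac{140\,q}r+\frac{400\,q^2}{r^2}\le\frac{20\sqrt{2\bar n}}q+\frac18 .
\]
Thus $\sqrt{2\bar n}\ge q/160$, which is the second assertion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lower} holds however many paths are used and wherever their breakpoints lie. Its proof uses the words containing the time letter, which are part of the definition in \cite{LV04}. If \eqref{eq:cubature} is imposed only on words without that letter, then Theorem~\ref{thm:upper} still applies, but we do not claim that its exponents remain optimal.
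\end{remark}

\appendix

\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $|w|$ be the number of letters of $w$. There are $D^n$ words with $n$ letters, and $\deg w\ge|w|$. Hence $\sum_w(2D)^{-\deg w}\le2$, and the Cauchy--Schwarz inequality gives
\[
\|\Sig(\omega)\|_\lambda^2\le2\sum_w\beta^{2\deg w}\big(\Sig(\omega)^w\big)^2,\qquad\beta:=\sqrt{2D}\,\lambda .
\]
Let $b:=\E\Sig(\omega)$. By the shuffle identity, $\E(\Sig(\omega)^w)^2$ is the sum of $b^u$ over the interleavings $u$ of $w$ with itself, and each of these has degree $2\deg w$. For a given word $u$, both $w$ and the interleaving are determined by a subset of the positions of $u$. So $u$ occurs at most $2^{|u|}\le2^{\deg u}$ times in total, and
\[
\E\|\Sig(\omega)\|_\lambda^2\le2\sum_u(2\beta)^{\deg u}|b^u|=2\|b\|_{\sqrt{8D}\,\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
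Let $p_j$ be the Legendre polynomials on $[0,1]$, normalised by $p_j(0)=1$. They are orthogonal, with $\int_0^1p_j^2=1/(2j+1)$ and $\int_0^1(p_j')^2=2j(j+1)$. Put
\[
\kappa:=r^{-2}\sum_{j=0}^{r-1}(2j+1)\,p_j .
\]
Since $\sum_{j<r}(2j+1)=r^2$, we have $\kappa(0)=1$ and $\int_0^1\kappa^2=r^{-2}$. Moreover, $\kappa'$ is a convex combination of the $p_j'$ with $j<r$, and each of these has $L^2$-norm at most $\sqrt2\,r$.
\end{proof}

\end{document}
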